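\documentclass[preprint,aps,prb]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Spin transitions in a swept magnetic field with noise of arbitrary correlation time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spin $S$ is driven through the crossing of its Zeeman levels in the presence of a stationary random field, which is not assumed to be fast or slow. For noise of any strength, spectrum and statistics we prove an inequality for the average logarithm of the survival probability. It gives the best possible bounds on all transition probabilities at a given mean square of the transverse field. For weak noise the inequality becomes an exact sum rule. As a result, the fast-noise formula of Pokrovsky and Sinitsyn holds for weak noise at every correlation time and sweep rate once its two parameters are renormalized. We express the renormalization through a Coulomb wave function. For Gaussian noise the error is small uniformly in $S$.
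\end{abstract}
\maketitle

\section{Introduction}

A molecular nanomagnet in a swept magnetic field is a large spin passing through a level crossing \cite{wernsdorfer}. For an isolated isotropic spin the outcome is known from the works of Landau and Zener (LZ), Majorana and Hioe \cite{lz,majorana,hioe}. In a crystal the spin also feels the fluctuating fields of the nuclei and the lattice. Their correlation time $\tau_n$ is a property of the material, whereas the duration of the transition is set by the sweep rate. An experiment in which this rate is varied widely can therefore pass from slow noise to fast noise.

Both limits are understood. Kayanuma solved them for two levels \cite{kayanuma}. Pokrovsky and Sinitsyn \cite{PS} considered an arbitrary spin in a regular field and fast Gaussian noise. They found that the sweep multiplies the average diagonal component of the Bloch tensor of rank $s$ by
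\begin{equation}
E_s=e^{-s(s+1)\theta/2}\,P_s\!\left(2e^{-2\pi\gamma^2}-1\right). \label{PS}
\end{equation}
Here $P_s$ is the Legendre polynomial, $\gamma$ is the LZ parameter, and $\theta$ is proportional to the variance of the transverse noise. The numbers $E_s$ determine all transition probabilities. For two levels the fast-noise theory was later extended to time correlations \cite{scheidl} and to quantum noise \cite{sun}. The slow limit for higher spins was treated in Refs.~\onlinecite{kenmoe,fai}. For two levels coupled to a bath at zero temperature there is an exact solution with any spectrum \cite{wubs,saito}.

Much less is known between the limits. Luo and Raikh \cite{luo} calculated corrections to the slow limit for two levels coupled by strong noise. Malla, Mishchenko and Raikh \cite{malla}, following Ao and Rammer \cite{ao}, studied weak noise with an arbitrary correlation time. Their result is the closest to ours. It concerns $S=1/2$ and $\gamma\gg1$, and it neglects the terms proportional to the noiseless survival probability. Recent studies of colored noise in related models treat the crossover numerically \cite{cao}.

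The aim of this article is to remove the condition on $\tau_n$ for all $S$ and $\gamma$. Let $p$ be the survival probability of a spin $1/2$ in a given realization of the noise. We prove that for stationary noise of any strength
\begin{equation}
\langle-\ln p\rangle\le\Lambda,\qquad \Lambda=2\pi\gamma^2+\theta/2, \label{ineq}
\end{equation}
and that at given $\Lambda$ there is no other restriction on the distribution of $p$. For weak noise we prove equality in (\ref{ineq}). From the equality we obtain
\begin{equation}
E_s\simeq e^{-s(s+1)\theta_*/2}\,P_s\!\left(2e^{-\Lambda+\theta_*/2}-1\right), \label{main}
\end{equation}
with the explicit parameter $\theta_*$ of Eq.~(\ref{thetastar}) and with estimates of the error. For fast noise $\theta_*\to\theta$, and (\ref{main}) turns into (\ref{PS}).

In Section II we formulate the problem and reduce it to the statistics of $p$. Section III contains the proof of (\ref{ineq}) and the resulting bounds, and Section IV the proof of the sum rule. In Section V we calculate $\theta_*$. Formula (\ref{main}) is derived in Section VI. Section VII treats a crossing driven by noise alone and a thermal quantum bath. Conclusions are given in Section VIII, and technical estimates in the Appendix.

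\section{Spin $S$ in a stationary random field}

We use units in which $\hbar$ and the sweep rate $\dot b_z$ equal 1. The Hamiltonian is
\begin{equation}
H=\mathbf b(t)\cdot\mathbf S,\qquad \mathbf b(t)=2\gamma\,\hat x+t\,\hat z+\boldsymbol\eta(t). \label{H}
\end{equation}
The noise $\boldsymbol\eta$ is classical and strictly stationary, with zero mean and finite variance. Its components may be correlated:
\begin{equation}
\langle\eta_i(t)\eta_j(t')\rangle=f_{ij}(t-t')=\int\frac{d\omega}{2\pi}\,\hat f_{ij}(\omega)e^{-i\omega(t-t')}.
\end{equation}
We write $b_\pm=b_x\pm ib_y$, and similarly for $\eta_\pm$. As in Ref.~\onlinecite{PS}, $\theta=\pi\langle\eta_x^2+\eta_y^2\rangle$, so that $\Lambda=\frac\pi2\langle|b_+|^2\rangle$.

In each realization the evolution operator represents the same rotation for every spin \cite{majorana,hioe}. If $\vartheta$ is its polar Euler angle, then $p=\cos^2(\vartheta/2)$. Expanding the projector on the state $m$ in irreducible tensor operators gives the probability of the transition $m\to m'$:
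\begin{equation}
W_{mm'}(p)=\sum_{s=0}^{2S}u_s(m)u_s(m')P_s(2p-1),\qquad
u_s(m)=\sqrt{\frac{2s+1}{2S+1}}\;C^{Sm}_{Sm,s0},
\end{equation}
where $C$ is the Clebsch-Gordan coefficient. Its average is
\begin{equation}
P_{m\to m'}=\sum_{s=0}^{2S}u_s(m)u_s(m')E_s,\qquad E_s=\langle P_s(2p-1)\rangle. \label{prob}
\end{equation}
For example, for $S=1$ one has $P_{1\to\pm1}=\frac13\pm\frac12E_1+\frac16E_2$ and $P_{1\to0}=\frac13-\frac13E_2$. Thus the distribution of $p$ determines all the probabilities and their fluctuations. Without noise $p=p_0=e^{-2\pi\gamma^2}$.

Let us add a constant detuning $\zeta$ to $b_z$. After the diabatic phase of the first level is removed, the amplitudes of a spin $1/2$ obey
\begin{equation}
i\dot c_1=\tfrac12b_-c_2,\qquad i\dot c_2=\tfrac12b_+c_1-(t+\zeta+\eta_z)c_2. \label{amp}
\end{equation}
We solve these equations on an interval $[t_1,t_2]$ with $c_1(t_1)=1$, $c_2(t_1)=0$, and denote $c_1(t_2)$ by $a_{[t_1,t_2]}(\zeta)$. Then $p$ is the limit of $|a_{[t_1,t_2]}(0)|^2$ as $t_1\to-\infty$, $t_2\to\infty$. In Section III we assume only that this limit exists in distribution, which is needed for the problem to make sense.

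From Section IV on we put $\boldsymbol\eta=\epsilon\boldsymbol\xi$ with $\epsilon\le 1$ and assume that $\boldsymbol\xi$ is {\em smooth}: it is infinitely differentiable, and it and its derivatives have finite moments of all orders. Gaussian noise with a rapidly decreasing spectrum is smooth, whatever its correlation time. We use the norms
\begin{equation}
\|\boldsymbol\xi\|_N=\max_{j\le N}\,\sup_t\,(1+|t|)^{-1/10}|\boldsymbol\xi^{(j)}(t)|. \label{norm}
\end{equation}
Two facts are proved in the Appendix. First, these norms have finite moments for smooth noise. Second, the limit
\begin{equation}
A[\boldsymbol\eta]=\lim a_{[t_1,t_2]}(0)\exp\left(\frac i4\int_{t_1}^{t_2}\frac{t\,|b_+|^2}{1+t^2}\,dt\right) \label{A}
\end{equation}
exists, and each of its functional derivatives is bounded by a polynomial in $\|\boldsymbol\eta\|_N$ for a suitable $N$. Hence $p=|A|^2$ can be expanded to any order in $\epsilon$ and averaged together with the remainder. Constants in the error estimates depend on $\gamma$ and on the statistics of $\boldsymbol\xi$.

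\section{Noise of arbitrary strength}

Consider one realization on the interval $[0,T]$. The amplitude $a(\zeta)$ is an entire function. For $\mathrm{Im}\,\zeta>0$ the second level in (\ref{amp}) decays, so that $|c_1|\le1$ and $|a|\le1$. A bounded analytic function in the upper half-plane satisfies the Poisson-Jensen inequality \cite{garnett}
\begin{equation}
\ln|a(i\Gamma)|\le\frac1\pi\int_{-\infty}^\infty\frac{\Gamma\,\ln|a(\zeta)|}{\zeta^2+\Gamma^2}\,d\zeta,\qquad\Gamma>0. \label{PJ}
\end{equation}
To find the left side at large $\Gamma$, put $q(t)=b_+(t)\exp[-i\int_0^t(t'+\eta_z)dt']$ and eliminate $c_2$:
\begin{equation}
\dot c_1(t)=-\frac14\,q^*(t)\int_0^te^{-\Gamma(t-t')}q(t')c_1(t')\,dt'. \label{volterra}
\end{equation}
Let $I=\int_0^T|b_+|^2dt$. By the Schwarz inequality, (\ref{volterra}) gives $|c_1-1|\le I/4\Gamma$. Replacing $c_1$ by 1 on the right therefore changes $a$ by $O(\Gamma^{-2})$. The convolution of $q$ with $\Gamma e^{-\Gamma t}$ tends to $q$ in $L^2$, and so $\Gamma[1-a(i\Gamma)]\to I/4$. We multiply (\ref{PJ}) by $-2\pi\Gamma$ and let $\Gamma\to\infty$. Monotone convergence yields
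\begin{equation}
-\int_{-\infty}^\infty\ln|a_{[0,T]}(\zeta)|^2\,d\zeta\le\frac\pi2\int_0^T|b_+|^2dt. \label{trace}
\end{equation}
This deterministic inequality is known. It is the first trace formula of Zakharov and Shabat \cite{zs} with the soliton terms dropped, and it is used in magnetic resonance as a nonlinear Parseval relation \cite{rourke}.

The new step is to notice that, for a linear sweep, a detuning is a shift of time. By stationarity $|a_{[0,T]}(\zeta)|$ has the same distribution as $|a_{[\zeta,\zeta+T]}(0)|$. We average (\ref{trace}) and keep only $\zeta=-\nu T$ with $0<\nu<1$, which is allowed because $-\ln|a|\ge0$:
\begin{equation}
\int_0^1\left\langle-\ln|a_{[-\nu T,(1-\nu)T]}(0)|^2\right\rangle d\nu\le\Lambda.
\end{equation}
The inequality survives if $-\ln|a|^2$ is replaced by the bounded continuous function $\min(-\ln|a|^2,c)$. Taking first $T\to\infty$ and then $c\to\infty$, we arrive at (\ref{ineq}). Neither Gaussian statistics nor a separation of time scales has been used.

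To see that the result is complete, take $\gamma=0$, $\eta_z=0$ and
\begin{equation}
\eta_+(t)=Be^{i(\Omega t+\varphi)}, \label{example}
\end{equation}
where $B$, $\Omega$ and $\varphi$ are independent random numbers and $\varphi$ is uniform on the circle. This noise is stationary. Its correlator $\langle\eta_+(t)\eta_-(0)\rangle=\langle B^2\rangle\langle e^{i\Omega t}\rangle$ can have any prescribed spectrum. In the rotating frame we recover the LZ problem with a shifted crossing, so that $-\ln p=\pi B^2/2$. By the choice of $B$ we obtain every distribution with $\langle-\ln p\rangle=\Lambda$. A distribution with $\langle-\ln p\rangle<\Lambda$ is a limit of these, since the deficit can be supplied by a vanishing weight at large $B$. Thus (\ref{ineq}) describes exactly the closure of the set of distributions possible at given $\Lambda$.

We now convert it into bounds on the probabilities. Put $\ell=-\ln p$. Let $W^+_{mm'}(\ell)$ be the least concave majorant, and $W^-_{mm'}(\ell)$ the greatest convex minorant, of $W_{mm'}(e^{-\ell})$ on $\ell\ge0$. Both are bounded on a half-line, so the first is nondecreasing and the second is nonincreasing. Jensen's inequality and (\ref{ineq}) give
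\begin{equation}
W^-_{mm'}(\Lambda)\le P_{m\to m'}\le W^+_{mm'}(\Lambda). \label{bounds}
\end{equation}
The two bounds are the infimum and the supremum of $\langle W_{mm'}\rangle$ over two-point distributions of $\ell$ with mean $\Lambda$. These distributions are realized by (\ref{example}), and so neither bound can be improved.

For the complete reversal of the spin, $W_{S,-S}=(1-e^{-\ell})^{2S}$. This function is convex for $\ell<\ln2S$ and concave for $\ell>\ln2S$. The tangent from the origin touches it at the largest root $\ell_S$ of $e^\ell-1=2S\ell$. Therefore
\begin{equation}
P_{S\to-S}\le\begin{cases}(1-e^{-\Lambda})^{2S},&\Lambda\ge\ell_S,\\[2pt]
(\Lambda/\ell_S)(1-e^{-\ell_S})^{2S},&\Lambda<\ell_S.\end{cases}
\end{equation}
For purely longitudinal noise $\Lambda=2\pi\gamma^2$. Hence no stationary dephasing can improve the reversal when $2\pi\gamma^2\ge\ell_S$. For $S=1/2$ this holds at every $\gamma$.

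The function $W_{SS}=e^{-2S\ell}$ is convex, which gives $P_{S\to S}\ge e^{-2S\Lambda}$. This simplest case has a known quantum counterpart. For two crossing bands the probability to remain in exactly the initial state is given by the Brundobler-Elser formula \cite{be,saito}, and it bounds from below the probability to remain in the band.

\section{Sum rule for weak noise}

The loss in (\ref{PJ}) comes from zeros of the amplitude in the upper half-plane. We show that weak noise produces no zeros, even on the infinite time interval. Suppose first that $\boldsymbol\xi$ and each of its derivatives are bounded by nonrandom constants.

The phase factor in (\ref{A}) does not depend on $\zeta$. The amplitudes $a_{[t_1,t_2]}(\zeta)$ multiplied by this factor are analytic and bounded by 1 in the upper half-plane, and on the real axis they converge to $A[\boldsymbol\eta+\zeta\hat z]$. By the Poisson formula they converge in the half-plane to an analytic function $A(\zeta)$, which is the Poisson integral of these continuous boundary values. For $|A|$ a real shift of $\zeta$ is equivalent to a time shift of the realization. It is thus enough to bound $|A(i\Gamma)|$ from below, uniformly over the realizations and their shifts.

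Let $\Gamma$ be large, and put $w=t+i\Gamma$. The ratio $r=c_2/c_1$ satisfies
\begin{equation}
\dot r=i(w+\eta_z)r-\frac i2b_++\frac i2b_-r^2,\qquad \ln a=-\frac i2\int_{t_1}^{t_2}b_-r\,dt. \label{riccati}
\end{equation}
Direct substitution shows that
\begin{equation}
r_0=\frac{b_+}{2w}-\frac{i\dot b_++\eta_zb_+}{2w^2}
\end{equation}
solves the first equation up to a term $O(|w|^{-2})$. Let $\delta=r-r_0$. There is a $\Gamma_0$, independent of $\epsilon$, such that for $\Gamma\ge\Gamma_0$ and as long as $|\delta|\le1$,
\begin{equation}
\frac{d|\delta|}{dt}\le-\frac\Gamma2|\delta|+\frac{C}{t^2+\Gamma^2}. \label{gronwall}
\end{equation}
Initially $\delta=O(1/\Gamma)$, and by (\ref{gronwall}) it stays of this order. Integration of (\ref{gronwall}) gives $\int|\delta|dt=O(\Gamma^{-2})$ for any interval. Inserting $r=r_0+\delta$ into (\ref{riccati}) and taking the real part, we find
\begin{equation}
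\ln|A(i\Gamma)|^2=-\frac12\int_{-\infty}^\infty\frac{\Gamma\,|b_+(t)|^2}{t^2+\Gamma^2}\,dt+O(1/\Gamma). \label{largeG}
\end{equation}
In particular, $\ln|A(i\Gamma)|$ is bounded for $\Gamma\ge\Gamma_0$.

Now let $0\le\Gamma\le\Gamma_0$. Without noise a real detuning only shifts the interval, so $A(\zeta)$ is a constant $A_0$ with $|A_0|=e^{-\pi\gamma^2}$. This is the known independence of the LZ probability of the decay rate \cite{akulin}. With noise, the bound on the first derivative of $A$ gives $|A(\zeta)-A_0|\le C(\zeta_0)\epsilon$ for real $|\zeta|\le\zeta_0$. For other real $\zeta$ the difference is at most 2. The Poisson formula then gives
\begin{equation}
|A(i\Gamma)-A_0|\le C(\zeta_0)\epsilon+\frac{4\Gamma_0}{\pi\zeta_0}.
\end{equation}
Choosing first $\zeta_0$ large and then $\epsilon$ small, we make this less than $|A_0|/2$.

For such $\epsilon$ the function $\ln|A(\zeta)|$ is harmonic and bounded in the whole half-plane, and it satisfies (\ref{PJ}) with equality. After averaging, $\langle\ln|A(i\Gamma)|^2\rangle=\langle\ln p\rangle$ for every $\Gamma$. The limit $\Gamma\to\infty$ in (\ref{largeG}) gives the sum rule
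\begin{equation}
\langle\ln p\rangle=-2\pi\gamma^2-\theta/2. \label{sumrule}
\end{equation}
For bounded noise it is exact on a finite range of amplitudes. The geometric mean of $p$ then depends neither on the shape of the spectrum nor on the longitudinal noise.

For unbounded smooth noise, such as Gaussian noise, (\ref{sumrule}) holds in every order of the expansion in $\epsilon$. Indeed, let $Q_n[\boldsymbol\xi]$ be the coefficient of $\epsilon^n$ in $\ln p$. It is a form of degree $n$, continuous in one of the norms (\ref{norm}). For bounded noise we have shown that
\begin{equation}
\langle Q_2\rangle=-\frac\pi2\langle\xi_x^2+\xi_y^2\rangle,\qquad\langle Q_n\rangle=0\quad(n\ne0,2). \label{orders}
\end{equation}
Given any smooth noise, clip its components at $\pm c$, convolve them with a smooth kernel of finite width $h$, and subtract the mean. The result is stationary and bounded with all derivatives. As $c\to\infty$ and then $h\to0$, each of its derivatives converges to that of $\boldsymbol\xi$ in all moments. By Eq.~(\ref{moments}) the norm of the difference tends to zero in all moments, and (\ref{orders}) passes to the limit.

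\section{Linear response of the level crossing}

In this section and the next $\gamma>0$. We write the first variation of $p$ as
\begin{equation}
\delta p=\sqrt{p_0(1-p_0)}\;K[\boldsymbol\eta],\qquad \theta_*=\langle K[\boldsymbol\eta]^2\rangle. \label{K}
\end{equation}
Since $K=-\delta\vartheta$, the parameter $\theta_*$ is the variance of the rotation angle in the leading order.

Let $\mathbf n_{\rm in}(t)$ and $\mathbf n_{\rm out}(t)$ be the solutions of the noiseless Bloch equation $\dot{\mathbf n}=\mathbf b\times\mathbf n$ that tend to $\hat z$ at $t\to-\infty$ and $t\to+\infty$, respectively. Then $2p_0-1=\mathbf n_{\rm in}\cdot\mathbf n_{\rm out}$. A perturbation acting during $dt$ adds $\boldsymbol\eta\times\mathbf n_{\rm in}\,dt$ to $\mathbf n_{\rm in}$. Hence, for a perturbation of finite duration,
\begin{equation}
K[\boldsymbol\eta]=\int\mathbf k\cdot\boldsymbol\eta\,dt,\qquad
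\mathbf k=\frac{\mathbf n_{\rm in}\times\mathbf n_{\rm out}}{2\sqrt{p_0(1-p_0)}}.
\end{equation}
The unit vector $\mathbf k$ also obeys the Bloch equation:
\begin{equation}
\dot k_x=-tk_y,\qquad\dot k_y=tk_x-2\gamma k_z,\qquad\dot k_z=2\gamma k_y. \label{bloch}
\end{equation}

The functional $K$ is continuous in a norm (\ref{norm}). In this norm $e^{i\omega t}$ depends continuously on $\omega$ and is the limit of its smooth truncations to long finite intervals. The Fourier transform $\hat k_j(\omega)=\int k_je^{i\omega t}dt$ is therefore the value of $K$ on the field $e^{i\omega t}$ directed along the axis $j$. It is continuous and polynomially bounded. Smooth noise is also the limit of its truncations in this norm, in mean square, so that
\begin{equation}
\theta_*=\int\frac{d\omega}{2\pi}\sum_{ij}\hat k_i^*(\omega)\hat f_{ij}(\omega)\hat k_j(\omega).
\end{equation}

We find $\hat{\mathbf k}$ by transforming the equations of motion, as Majorana did for the amplitudes \cite{majorana}. With $\rho=\omega^2/2$, Eqs.~(\ref{bloch}) become
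\begin{equation}
\hat k_x=-\frac{d\hat k_y}{d\rho},\qquad\omega\hat k_z=2i\gamma\hat k_y,\qquad
\frac{d^2\hat k_y}{d\rho^2}+\left(1-\frac{2\gamma^2}{\rho}\right)\hat k_y=0.
\end{equation}
The last one is the $s$-wave equation in a repulsive Coulomb field with the Sommerfeld parameter $\gamma^2$. Continuity of $\hat k_z$ requires $\hat k_y(0)=0$. On each half-axis of $\omega$, therefore, $\hat k_y$ is a multiple of the regular Coulomb function \cite{dlmf}
\begin{equation}
F(\rho)=C_0\,\rho\,e^{-i\rho}\,{}_1F_1(1-i\gamma^2;2;2i\rho),\qquad
C_0^2=\frac{2\pi\gamma^2}{e^{2\pi\gamma^2}-1}.
\end{equation}
It has $F'(0)=C_0$ and behaves as $\sin(\rho-\gamma^2\ln2\rho+{\rm const})$ at large $\rho$. The prime denotes $d/d\rho$.

The coefficient is fixed by the static response. By the LZ formula a constant $\eta_x$ gives $\delta p=-2\pi\gamma p_0\eta_x$, that is, $\hat k_x(0)=-\sqrt{2\pi}\,C_0$. Hence $\hat k_y=\sqrt{2\pi}\,F$ on both half-axes, and
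\begin{equation}
\theta_*=\int_{-\infty}^\infty d\omega\sum_{ij}v_i^*\hat f_{ij}v_j,\qquad
\mathbf v(\omega)=\left(-F',\;F,\;\frac{2i\gamma}{\omega}F\right)_{\rho=\omega^2/2}. \label{thetastar}
\end{equation}
For uncorrelated components this reads
\begin{equation}
\theta_*=\int_{-\infty}^\infty d\omega\left[F'^2\hat f_{xx}+F^2\hat f_{yy}+\frac{4\gamma^2}{\omega^2}F^2\hat f_{zz}\right],
\end{equation}
to be compared with $\theta=\frac12\int d\omega\,(\hat f_{xx}+\hat f_{yy})$.

\section{Weak noise at a multilevel crossing}

The average of $p$ contains the second variation, which is a time-ordered double integral of four parabolic cylinder functions. The sum rule makes its calculation unnecessary. Equations (\ref{K}) and (\ref{orders}) give, up to $O(\epsilon^3)$,
\begin{equation}
\langle(p-p_0)^2\rangle=\theta_*p_0(1-p_0),\qquad
\frac{\langle p-p_0\rangle}{p_0}-\frac{\langle(p-p_0)^2\rangle}{2p_0^2}=-\frac\theta2.
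\end{equation}
Consequently
\begin{equation}
\langle p\rangle=p_0-\frac\theta2\,p_0+\frac{\theta_*}2(1-p_0)+O(\epsilon^3). \label{half}
\end{equation}
With these two moments, Taylor's formula for a polynomial $\phi$ can be arranged as
\begin{equation}
\langle\phi(p)\rangle=\left[\phi+\frac{\theta_*}2\frac d{dp}\left(p(1-p)\frac{d\phi}{dp}\right)
+\frac{\theta_*-\theta}2\,p\frac{d\phi}{dp}\right]_{p=p_0}+O(\epsilon^3).
\end{equation}
For $\phi=P_s(2p-1)$ the second term equals $-\frac12s(s+1)\theta_*\phi$ by the Legendre equation. The third term replaces $p_0$ by $p_*=p_0e^{(\theta_*-\theta)/2}$. We obtain
\begin{equation}
E_s=e^{-s(s+1)\theta_*/2}P_s\!\left(2e^{-2\pi\gamma_*^2}-1\right)+O(\epsilon^3),\qquad
\gamma_*^2=\gamma^2+\frac{\theta-\theta_*}{4\pi}, \label{final}
\end{equation}
which is Eq.~(\ref{main}). For Gaussian noise odd orders vanish, and the error is $O(\epsilon^4)$. The fluctuations follow from (\ref{K}): in the leading order the covariance of $W_{mm'}$ and $W_{nn'}$ is $\theta_*p_0(1-p_0)$ times the product of their derivatives at $p_0$.

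So far $s$ was fixed. For a large spin the exponent $s(s+1)\theta_*/2$ need not be small even when the noise is weak, and the exponential in (\ref{final}) needs a separate justification. Let the noise be Gaussian with $\theta_*>0$, and let $\epsilon$ be small enough that $p_*<1$. Denote by $P^*_{m\to m'}$ the probabilities obtained from (\ref{prob}) and (\ref{final}) without the error term. They are the averages of $W_{mm'}(\tilde p)$, where $2\tilde p-1$ is the height of a Brownian particle on the unit sphere. The particle starts at the height $2p_*-1$ and diffuses with the generator $\frac12\nabla^2$ for a time $\theta_*$. Since $W_{mm'}\ge0$ and $\sum_{m'}W_{mm'}=1$, it suffices to compare the distributions of $p$ and $\tilde p$ in total variation.

Put
\begin{equation}
X=\frac{p-p_0}{\sqrt{\theta_*p_0(1-p_0)}}=Z+R,\qquad Z=\frac{K[\boldsymbol\eta]}{\sqrt{\theta_*}}.
\end{equation}
The variable $Z$ is standard normal. We write $\boldsymbol\xi=Z\mathbf h+\boldsymbol\xi'$, where $\mathbf h(t)=\langle Z\boldsymbol\xi(t)\rangle$ is bounded with all derivatives and $\boldsymbol\xi'$ is independent of $Z$. The bound on the second derivative of $p$ shows that $\langle|R|\rangle$ and $\langle|\partial R/\partial Z|\rangle$ are $O(\epsilon)$.

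We use Stein's lemma \cite{stein}. For every continuous $g$ with $|g|\le1$ there is a function $\psi$ such that $\psi'(x)-x\psi(x)=g(x)-\langle g(Z)\rangle$, $|\psi|\le\sqrt{2\pi}$ and $|\psi'|\le4$. Integration by parts in $Z$, as in Ref.~\onlinecite{np}, gives $\langle Z\psi(X)\rangle=\langle\psi'(X)(1+\partial R/\partial Z)\rangle$. Therefore
\begin{equation}
\langle g(X)\rangle-\langle g(Z)\rangle=-\left\langle\psi'(X)\frac{\partial R}{\partial Z}+R\,\psi(X)\right\rangle=O(\epsilon) \label{stein}
\end{equation}
uniformly in $g$. Thus the distribution of $p$ is within $O(\epsilon)$ of the normal distribution with mean $p_0$ and variance $\theta_*p_0(1-p_0)$.

The same is true of $\tilde p$. By the short-time expansion of the heat kernel \cite{chavel}, the distribution of the Brownian particle in normal coordinates differs from a planar Gaussian of variance $\theta_*$ per coordinate by $O(\theta_*)$ in total variation. In these coordinates $\tilde p$ is a smooth function. At the origin its value is $p_*=p_0+O(\epsilon^2)$ and its gradient has length $\sqrt{p_*(1-p_*)}$, so (\ref{stein}) applies again. We conclude that
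\begin{equation}
\sum_{m'}\left|P_{m\to m'}-P^*_{m\to m'}\right|\le C\epsilon, \label{uniform}
\end{equation}
where $C$ depends neither on $S$ nor on $m$. Formula (\ref{final}) thus remains valid at $S^2\theta_*\gg1$, where the noise erases the interference oscillations of the probabilities and no finite order of perturbation theory is adequate.

Let us compare the result with the known limits. For fast noise, replace an integrable spectrum by $\tau_n\hat f_{ij}(\omega\tau_n)$ and let $\tau_n\to0$. Then $F^2$ and $F'^2$ average to $1/2$, $FF'$ averages to zero, and $v_z\to0$. Hence $\theta_*\to\theta$ and $\gamma_*\to\gamma$. We recover (\ref{PS}), which in this limit holds at any $\theta$ \cite{PS}.

For static noise along $x$ we find $\theta_*=2C_0^2\theta$, and (\ref{half}) becomes $p_0(1-\theta/2+2\pi\gamma^2\theta)$. This is the expansion of the LZ formula averaged over $\eta_x$.

For $\gamma\gg1$ the Coulomb turning point $|\omega|=2\gamma$ is the minimal gap. Above it the semiclassical averages of $F'^2$ and $F^2$ are $\frac12(1-4\gamma^2/\omega^2)^{\pm1/2}$, respectively. Then $\langle p\rangle\approx\theta_*/2$ reproduces the above-gap absorption found in Ref.~\onlinecite{malla} for both transverse and longitudinal noise.

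\section{Noise-driven crossing and quantum noise}

Let $\gamma=0$, and let the noise be Gaussian and transverse. In the leading order the probabilities do not depend on $\tau_n$. The sum rule gives the first term that does. The probability $p$ is now even in $\epsilon$, and
\begin{equation}
1-p=|\beta|^2+O(\epsilon^4),\qquad\beta=\frac12\int\eta_+(t)e^{-it^2/2}dt.
\end{equation}
The Fresnel integral gives $\langle|\beta|^2\rangle=\theta/2$ and $|\langle\beta^2\rangle|=|\kappa|\theta/2$, where
\begin{equation}
\kappa=\frac1{2\theta}\int d\omega\,e^{i\omega^2}\left[\hat f_{xx}-\hat f_{yy}+i(\hat f_{xy}+\hat f_{yx})\right].
\end{equation}
Wick's rule and Eq.~(\ref{orders}) yield, up to $O(\theta^3)$,
\begin{equation}
\langle(1-p)^2\rangle=\frac{\theta^2}4\left(2+|\kappa|^2\right),\qquad
\langle1-p\rangle+\frac12\langle(1-p)^2\rangle=\frac\theta2.
\end{equation}
With $L=s(s+1)$ we have $P_s(2p-1)=1-L(1-p)+\frac14L(L-2)(1-p)^2+\dots$. Therefore
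\begin{equation}
E_s=e^{-L\theta/2}\left(1+\frac{L^2\theta^2}{16}|\kappa|^2\right)+O(\theta^3).
\end{equation}
For one-component noise with $f_{xx}\propto e^{-t^2/2\tau_n^2}$ the crossover function is $|\kappa|^2=(1+4/\tau_n^4)^{-1/2}$. To this order it connects Kayanuma's fast and slow results, $E_1=e^{-\theta}$ and $E_1=2(1+\theta)^{-1/2}-1$.

Finally, let $\gamma>0$ and let a spin $1/2$, initially in its lower state, be coupled along one of the axes $j=x,y,z$ to thermal oscillators: $\eta_j=\sum_k\lambda_k(\alpha_k+\alpha_k^\dagger)$. The coupling is switched on adiabatically. We calculate only the term of second order in $\lambda_k$, without an estimate of the remainder. This term is linear in the correlator
\begin{equation}
\langle\eta_j(t)\eta_j(0)\rangle=\sum_k\lambda_k^2e^{-i\omega_kt}+2\sum_k\lambda_k^2n_k\cos\omega_kt,
\end{equation}
where $n_k$ are the occupation numbers. The first sum is the correlator at zero temperature. There the exact survival probability is $p_0\exp(-\frac\pi2\sum_k\lambda_k^2)$ for $j=x,y$ and $p_0$ for $j=z$ \cite{wubs,saito}. The second sum is the correlator of a classical noise, whose contribution is given by (\ref{half}). Adding the two contributions, we find
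\begin{equation}
\langle p\rangle\simeq p_0\left(1-\frac\theta2\right)+2\pi(1-p_0)\sum_k\lambda_k^2n_k|v_j(\omega_k)|^2.
\end{equation}
Here $\theta=\pi\sum_k\lambda_k^2(2n_k+1)$ for $j=x,y$ and $\theta=0$ for $j=z$. The second-order coefficient is exact for any spectrum, temperature and sweep rate.

\section{Conclusions}

In a linear sweep a change of the detuning is a shift of time. For stationary noise this turns the trace formula of scattering theory into a statement about ensemble averages. The resulting inequality holds at any strength and correlation time, and it gives the exact range of every transition probability in a Zeeman multiplet at a given mean square of the transverse field.

For weak noise the inequality is saturated, and the averages of second order follow from the linear response. The spectrum then enters through the single number $\theta_*$, which divides the fixed total $\Lambda=2\pi\gamma_*^2+\theta_*/2$ between coherent tunneling and diffusion of the spin. Fast noise is the special case $\theta_*=\theta$.

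Several questions remain open. For strong Gaussian noise with an intermediate correlation time we have bounds but no formula. The bounds are optimal at given $\Lambda$ and may be improvable when $\gamma$ and $\theta$ are prescribed separately. The integral (\ref{thetastar}) converges for Ornstein-Uhlenbeck and telegraph noise, but our error estimates require a smooth cutoff of their spectra. We have not considered the off-diagonal elements of the final density matrix.

\section{Appendix}

Here we prove the two facts stated in Section II. On a unit interval $\sup|g|\le\int(|g|+|\dot g|)dt$. We apply this to the derivatives of $\boldsymbol\xi$, raise it to a power $n>10$, and sum over the intervals $[l,l+1]$ with the summable weights $(1+|l|)^{-n/10}$. Stationarity gives
\begin{equation}
\langle\|\boldsymbol\xi\|_N^n\rangle\le C\sum_{j\le N+1}\langle|\boldsymbol\xi^{(j)}(0)|^n\rangle. \label{moments}
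\end{equation}
The tail of the same sum shows that smooth truncations of $\boldsymbol\xi$ to long intervals converge to it in the norm, in all moments.

To study $A$ we iterate the transformation to the adiabatic frame. Fix the number $k$ of functional derivatives and an integer $n>1.1(k+1)$. Take $N=n+1$ and consider the fields with $\|\boldsymbol\eta\|_N<M$. We work at $|t|\ge T_0$, where $T_0$ is a sufficiently large polynomial in $M$. We say that a quantity has order $\mu$ if it is bounded by $|t|^\mu$ times a polynomial in $M$, together with the derivatives in $t$ and $\boldsymbol\eta$ that are used below. Initially $\mathbf b_\perp$ and $b_z-t$ have order $0.1$.

Suppose that $\mathbf b_\perp$ has order $\mu\le0.1$. Rotate the frame about $\hat z\times\mathbf b_\perp$ until its third axis is collinear with $\mathbf b$. The rotation vector is a smooth function of $\mathbf b_\perp/b_z$ and has order $\mu-1$. The new field is $\hat z\,\mathrm{sgn}(t)|\mathbf b|$ minus the angular velocity of the frame. The transverse part of this velocity has order $\mu-1$, and its longitudinal part has order $2\mu-2$. After $n$ such steps the transverse field has order $0.1-n$. The longitudinal field, expressed through the original $b_+$, is
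\begin{equation}
t+\eta_z+\frac{|b_+|^2}{2t}+(\text{terms of order }-1.7). \label{long}
\end{equation}

We remove the field (\ref{long}) by a rotation about $z$. The functional derivatives of its angle grow at most as $|t|^{1.1}$. The remaining Hamiltonian and its first $k$ functional derivatives are therefore bounded by $|t|^{0.1-n+1.1k}$ times a polynomial in $M$, which is integrable. By Duhamel's formula the derivatives of an evolution operator are time-ordered integrals of derivatives of the Hamiltonian, separated by unitary factors. Hence the evolution operators on the two half-lines $|t|\ge T_0$ converge together with $k$ derivatives, and these are bounded by polynomials in $M$. The same formula gives such bounds on $[-T_0,T_0]$.

The adiabatic rotations tend to the identity at infinity. The first three terms of (\ref{long}) produce exactly the divergent phases that are removed in (\ref{amp}) and (\ref{A}). The rest is integrable together with its functional derivatives. This proves that the limit (\ref{A}) exists and has the stated bounds.

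\begin{thebibliography}{99}
\bibitem{wernsdorfer} W. Wernsdorfer and R. Sessoli, Science {\bf 284}, 133 (1999).
\bibitem{lz} L. D. Landau, Phys. Z. Sowjetunion {\bf 2}, 46 (1932); C. Zener, Proc. R. Soc. London A {\bf 137}, 696 (1932).
\bibitem{majorana} E. Majorana, Nuovo Cimento {\bf 9}, 43 (1932).
\bibitem{hioe} F. T. Hioe, J. Opt. Soc. Am. B {\bf 4}, 1327 (1987).
\bibitem{kayanuma} Y. Kayanuma, J. Phys. Soc. Jpn. {\bf 53}, 108 (1984); {\bf 54}, 2037 (1985).
\bibitem{PS} V. L. Pokrovsky and N. A. Sinitsyn, Phys. Rev. B {\bf 69}, 104414 (2004), quant-ph/0309222; see also Phys. Rev. B {\bf 67}, 144303 (2003).
\bibitem{scheidl} V. L. Pokrovsky and S. Scheidl, Phys. Rev. B {\bf 70}, 014416 (2004).
\bibitem{sun} V. L. Pokrovsky and D. Sun, Phys. Rev. B {\bf 76}, 024310 (2007).
\bibitem{kenmoe} M. B. Kenmoe, H. N. Phien, M. N. Kiselev, and L. C. Fai, Phys. Rev. B {\bf 87}, 224301 (2013).
\bibitem{fai} M. B. Kenmoe and L. C. Fai, arXiv:1509.04652.
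\bibitem{wubs} M. Wubs, K. Saito, S. Kohler, P. H\"anggi, and Y. Kayanuma, Phys. Rev. Lett. {\bf 97}, 200404 (2006).
\bibitem{saito} K. Saito, M. Wubs, S. Kohler, Y. Kayanuma, and P. H\"anggi, Phys. Rev. B {\bf 75}, 214308 (2007).
\bibitem{luo} Z.-X. Luo and M. E. Raikh, Phys. Rev. B {\bf 95}, 064305 (2017).
\bibitem{malla} R. K. Malla, E. G. Mishchenko, and M. E. Raikh, Phys. Rev. B {\bf 96}, 075419 (2017).
\bibitem{ao} P. Ao and J. Rammer, Phys. Rev. B {\bf 43}, 5397 (1991).
\bibitem{cao} Y. Cao and J. Liu, arXiv:2605.25008; arXiv:2608.15604.
\bibitem{garnett} J. B. Garnett, {\em Bounded Analytic Functions} (Academic Press, New York, 1981), Ch. II.
\bibitem{zs} V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP {\bf 34}, 62 (1972).
\bibitem{rourke} D. E. Rourke and J. K. Saunders, J. Magn. Reson. A {\bf 115}, 189 (1995).
\bibitem{be} S. Brundobler and V. Elser, J. Phys. A {\bf 26}, 1211 (1993).
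\bibitem{akulin} V. M. Akulin and W. P. Schleich, Phys. Rev. A {\bf 46}, 4110 (1992).
\bibitem{dlmf} {\em NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010), Sec. 33.2.
\bibitem{stein} L. H. Y. Chen, L. Goldstein, and Q.-M. Shao, {\em Normal Approximation by Stein's Method} (Springer, Berlin, 2011), Ch. 2.
\bibitem{np} I. Nourdin and G. Peccati, Probab. Theory Relat. Fields {\bf 145}, 75 (2009).
\bibitem{chavel} I. Chavel, {\em Eigenvalues in Riemannian Geometry} (Academic Press, Orlando, 1984), Ch. VI.
\end{thebibliography}

\end{document}
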